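\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hilb}{{\mathrm{Hilb}}}
\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\trace}{{\mathrm{trace}}}
\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\II}{{\mathbf{I}}}
\newcommand{\TT}{{\mathbf{T}}}

\begin{document}

\title{Cyclic sieving and divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Oh and Rhoades attaches cyclic and bicyclic sieving phenomena to any finite
point locus which is stable under a complex reflection group and a group of scalars.
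Its proof rests on Springer's theorem on regular elements, and through it on Chevalley's
theorem on coinvariants. We give a short, self-contained proof which uses neither.
A single induction with divided differences finds the top degree forms of the polynomials
vanishing on a regular orbit. The rest is counting.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Suppose a finite cyclic group $C$ acts on a finite set $X$, and fix an embedding
$\rho: C \hookrightarrow \CC^{\times}$. Following Reiner, Stanton, and White \cite{RSW}, we say
that a triple $(X, C, X(q))$ with $X(q) \in \ZZ_{\geq 0}[q]$ exhibits the
{\em cyclic sieving phenomenon} when every $g \in C$ has exactly $X(\rho(g))$ fixed points.
The {\em bicyclic sieving phenomenon} of Barcelo, Reiner, and Stanton \cite[\S 3]{BRS} is the
analogous condition for a product $C \times C'$ of cyclic groups with embeddings $\rho, \rho'$
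and a polynomial $X(q,t) \in \ZZ_{\geq 0}[q,t]$:
\begin{equation}
|X^{(g,g')}| = X(\rho(g), \rho'(g')) \quad \text{for all $(g,g') \in C \times C'$.}
\end{equation}

When $X$ is a set of points in $\CC^n$, sieving polynomials can be read off from a graded ring.
Let $S := \CC[x_1, \dots, x_n]$, let $\II(X) \subseteq S$ be the vanishing ideal of $X$, and let
$\TT(X)$ be the ideal generated by the top degree components of the nonzero members of $\II(X)$.
The passage from $X$ to
\begin{equation}
R(X) := S/\TT(X)
\end{equation}
is called {\em orbit harmonics}; see \cite{Kostant, GP}.
Assume that $X$ is stable under a complex reflection group $W$ and a cyclic group $C$ of scalars.
The main theorem of Oh and Rhoades \cite[Thm.~3.4]{OR} extracts from the graded $W$-module $R(X)$
\begin{itemize}
\item a bicyclic sieving polynomial for the action of $C \times C'$ on $X$, whenever
$C' \subseteq W$ is generated by a regular element, and
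\item a cyclic sieving polynomial for the action of $C$ on $X/G$, for every subgroup
$G \subseteq W$.
\end{itemize}

The depth of this theorem lies in its first part, which is deduced in \cite{OR} from Springer's
theorem on regular elements \cite[Prop.~4.5]{Springer}. Oh's diagonal analogue
\cite[Thm.~3.1]{Oh} is proved in the same manner. By an argument which they attribute to Kostant,
Oh and Rhoades reduce Springer's theorem to the equality
\begin{equation}
\label{key-equality}
\TT(W \cdot v) = I_W,
\end{equation}
where $v$ is a regular vector and $I_W$ is generated by the homogeneous $W$-invariants of positive
degree. The containment $\supseteq$ is immediate. Equality is then forced by quoting Chevalley's
theorem \cite{Chevalley} that $\dim S/I_W = |W|$. The usual proof of that theorem has three stages:
a lemma on linear relations with invariant coefficients, the freeness of $S$ over $S^W$, and a
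computation of the rank by Galois theory or Molien series.

In this article we prove the containment $\subseteq$ in \eqref{key-equality} directly, in one
paragraph. The point is that {\em divided differences preserve the ideal $\II(W \cdot v)$}, since
their denominators have no zeros on $W \cdot v$. The resulting induction is about as long as the
first of the three stages above, and it replaces all three. Both parts of the Oh--Rhoades theorem
then follow by counting. Beyond linear algebra, we assume only the rudiments of the character
theory of finite groups. In particular, we never need to know that $S^W$ is polynomial, or even
finitely generated, or that $S$ is free over it.

The device of dividing $f - \sigma \cdot f$ by a linear form, inducting on degree, and averaging
over $W$ is Chevalley's; it is how he proves his lemma on linear relations \cite{Chevalley}.
The closest use of it that we know is by McDaniel \cite[\S 2]{McDaniel}, who applies divided
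differences to a nilpotent element of least degree to show that $S \otimes_{S^W} S$ is reduced.
His argument takes the freeness of $S$ over $S^W$ as an input. Our trace formula
(Lemma~\ref{trace-lemma}) is the standard orbit harmonics isomorphism at the level of characters,
and sums of products of fake degrees are written as averages over $W$ in \cite[\S 2]{BRS}.
Our contribution is to apply Chevalley's device to the inhomogeneous ideal $\II(W \cdot v)$, which
removes the structure theory of invariants from the proof.

The paper proceeds as follows. {\bf Section~\ref{Background}} fixes notation.
{\bf Section~\ref{Main}} contains the proof of the Oh--Rhoades theorem (Theorem~\ref{main-theorem}).
In {\bf Section~\ref{Loci}} we examine the choice of embedding of $C'$, which needs care for general
$W$, and recover the coinvariant theorems of Chevalley and Springer as consequences.
We close in {\bf Section~\ref{Conclusion}} with a question.

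\section{Background}
\label{Background}

\subsection{Characters}
Let $G$ be a finite group and let $\Irr(G)$ be the set of its irreducible complex modules, up to
isomorphism. For a finite-dimensional $G$-module $M$ and for $U, U' \in \Irr(G)$ we have
\begin{gather}
\label{invariant-dimension}
\frac{1}{|G|} \sum_{g \in G} \trace_M(g) = \dim M^G, \\
\label{orthogonality}
\frac{1}{|G|} \sum_{g \in G} \trace_U(g) \cdot \trace_{U'}(g) =
\begin{cases} 1 & U' \cong U^*, \\ 0 & \text{otherwise.} \end{cases}
\end{gather}
If $M = \bigoplus_d M_d$ is graded, we set $\Hilb(M;q) := \sum_d \dim(M_d) \cdot q^d$.

\subsection{Point loci}
The group $\GL_n(\CC)$ acts on $S$ by $(w \cdot f)(y) := f(w^{-1} y)$. We write $S_d$ for the space
of forms of degree $d$ and $f_d$ for the degree $d$ component of $f \in S$.
For any finite locus $Y \subseteq \CC^n$ we have
\begin{equation}
\label{t-description}
\TT(Y)_d = \{ f_d \,:\, f \in \II(Y), \ \deg f \leq d \}.
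\end{equation}
Indeed, the direct sum of the spaces on the right is closed under multiplication by the variables,
so it is an ideal, and its nonzero homogeneous elements are exactly the defining generators of
$\TT(Y)$.

If $w \in \GL_n(\CC)$ satisfies $wY = Y$, then $w$ acts on each graded piece of $R(Y) = S/\TT(Y)$.
Its {\em graded trace} is
\begin{equation}
\chi_Y(w;q) := \sum_{d \geq 0} \trace_{R(Y)_d}(w) \cdot q^d.
\end{equation}

\subsection{Complex reflection groups}
A {\em complex reflection group} is a finite group $W \subseteq \GL_n(\CC)$ generated by
{\em reflections}, that is, by elements whose fixed space is a hyperplane. With $I_W$ as in the
introduction, the graded $W$-module $R_W := S/I_W$ is the {\em coinvariant ring}.
The {\em fake degree polynomial} of $U \in \Irr(W)$ is the series $f^U(t)$ in which the coefficient
of $t^d$ is the multiplicity of $U$ in $(R_W)_d$. (That it is a polynomial follows from
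Lemma~\ref{trace-lemma} and Proposition~\ref{regular-orbit}.)

A vector $v \in \CC^n$ is {\em regular} if its stabilizer in $W$ is trivial, in which case every
point of $W \cdot v$ is regular. An element $c' \in W$ is {\em regular} if $c'v = \zeta v$ for some
regular vector $v$ and some $\zeta \in \CC^{\times}$. Since $(c')^s = 1$ if and only if
$\zeta^s = 1$, the rule
\begin{equation}
\label{embedding}
c' \longmapsto \zeta^{-1}
\end{equation}
embeds $\langle c' \rangle$ in $\CC^{\times}$. This is the embedding used for bicyclic sieving in
\cite[\S 4]{BRS}, and we adopt it. Proposition~\ref{generator} compares it with the convention
of \cite{OR}.

\section{The Theorem of Oh and Rhoades}
\label{Main}

\subsection{Graded traces}
Evaluating a graded trace at a scalar symmetry of the locus counts points.

\begin{lemma}
\label{trace-lemma}
Let $Y \subseteq \CC^n$ be finite. Then $R(Y)$ is finite-dimensional, and if $w \in \GL_n(\CC)$ and
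$a \in \CC^{\times}$ satisfy $wY = aY = Y$, we have
\begin{equation*}
\chi_Y(w;a) = |\{ y \in Y \,:\, wy = ay \}|.
\end{equation*}
\end{lemma}

\begin{proof}
Inside the space $\CC[Y]$ of functions on $Y$, let $F_d$ consist of the restrictions of polynomials
of degree $\leq d$, with $F_{-1} = 0$. By interpolation, $F_d = \CC[Y]$ for large $d$.
Restriction gives a surjection $S_d \to F_d/F_{d-1}$. Its kernel consists of the forms which agree
on $Y$ with a polynomial of degree $< d$, and by \eqref{t-description} this is $\TT(Y)_d$.
Thus $R(Y)_d \cong F_d/F_{d-1}$.

The substitution $(Lf)(y) := f(aw^{-1}y)$ commutes with restriction to $Y$ and acts on $S_d$ as
$a^d$ times the action of $w$. Summing its traces on the quotients $F_d/F_{d-1}$, we find that its
trace on $\CC[Y]$ is $\chi_Y(w;a)$. But $L$ permutes the indicator functions of the points of $Y$,
and it fixes that of $y$ exactly when $wy = ay$.
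\end{proof}

\subsection{Regular orbits via divided differences}
The next proof is the only place where reflections are used.

\begin{proposition}
\label{regular-orbit}
If $W$ is a complex reflection group and $v$ is a regular vector, then $\TT(W \cdot v) = I_W$.
That is, $R(W \cdot v) = R_W$.
\end{proposition}

\begin{proof}
A homogeneous invariant $h$ of positive degree is the top component of
$h - h(v) \in \II(W \cdot v)$, so $I_W \subseteq \TT(W \cdot v)$.

Conversely, let $f \in \II(W \cdot v)$ have degree $\leq d$. We show that $f_d \in I_W$ by induction
on $d$. If $d = 0$ then $f = 0$, so let $d > 0$. Take a reflection $\sigma \in W$ and a linear form
$\alpha$ cutting out its fixed hyperplane. Since $f - \sigma \cdot f$ vanishes on this hyperplane,
\begin{equation*}
f - \sigma \cdot f = \alpha \, g \quad \text{for some $g \in S$ with $\deg g \leq d-1$.}
\end{equation*}
The left side vanishes on $W \cdot v$, while $\alpha$ has no zero on $W \cdot v$ because $\sigma$
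fixes no regular vector. Hence $g \in \II(W \cdot v)$, and induction gives
\begin{equation*}
f_d - \sigma \cdot f_d = \alpha \, g_{d-1} \in I_W.
\end{equation*}
The class of $f_d$ in $R_W$ is therefore fixed by every reflection, and so by all of $W$.
Thus $f_d$ is congruent modulo $I_W$ to its average $\frac{1}{|W|} \sum_{w \in W} w \cdot f_d$.
This average is an invariant form of degree $d > 0$, so it lies in $I_W$.
\end{proof}

\subsection{Sieving by counting}
We can now state and prove the theorem.

\begin{theorem}[Oh--Rhoades {\cite[Thm.~3.4]{OR}}]
\label{main-theorem}
Let $W \subseteq \GL_n(\CC)$ be a complex reflection group, and let the generator $c$ of a cyclic
group $C$ of order $k$ act on $\CC^n$ as the scalar $\omega := \exp(2 \pi i/k)$.
Suppose that $X \subseteq \CC^n$ is finite and stable under $W \times C$.
\begin{enumerate}
\item Let $c' \in W$ have a regular eigenvector $v$ with eigenvalue $\zeta$, and put
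$C' := \langle c' \rangle$. Let $m_U(q)$ be the graded multiplicity of $U \in \Irr(W)$ in $R(X)$,
and define
\begin{equation*}
X(q,t) := \sum_{U \in \Irr(W)} m_U(q) \cdot f^{U^*}(t).
\end{equation*}
Then $(X, C \times C', X(q,t))$ exhibits the bicyclic sieving phenomenon:
\begin{equation*}
|X^{(c^r, (c')^s)}| = X(\omega^r, \zeta^{-s}) \quad \text{for all $r, s \geq 0$.}
\end{equation*}
\item Let $G$ be a subgroup of $W$ and define $X(q) := \Hilb(R(X)^G; q)$. Then $C$ acts on the orbit
set $X/G$, and $(X/G, C, X(q))$ exhibits the cyclic sieving phenomenon:
\begin{equation*}
|(X/G)^{c^r}| = X(\omega^r) \quad \text{for all $r \geq 0$.}
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a := \omega^r$. For (1), also put $b := \zeta^{-s}$ and $u := (c')^{-s}$, so that $uv = bv$.
The orbit $Y := W \cdot v$ satisfies $bY = W \cdot uv = Y$. By Proposition~\ref{regular-orbit}, the
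fake degrees are the graded multiplicities of the irreducibles in $R(Y)$, so \eqref{orthogonality}
gives
\begin{equation*}
X(q,t) = \frac{1}{|W|} \sum_{w \in W} \chi_X(w;q) \cdot \chi_Y(w;t).
\end{equation*}
Applying Lemma~\ref{trace-lemma} to both factors, we get
\begin{equation*}
X(a,b) = \frac{1}{|W|} \, |\{ (w,x,y) \in W \times X \times Y \,:\, wx = ax, \ wy = by \}|.
\end{equation*}
The group $W$ acts on these triples by $g \cdot (w,x,y) := (gwg^{-1}, gx, gy)$, so each of the $|W|$
points $y \in Y$ occurs equally often. Hence $X(a,b)$ counts the triples with $y = v$. Since $v$ is
regular, the equation $wv = bv$ has the unique solution $w = u$. Therefore
\begin{equation*}
X(a,b) = |\{ x \in X \,:\, ux = ax \}| = |\{ x \in X \,:\, \omega^r (c')^s x = x \}|,
\end{equation*}
which proves (1).

For (2), scalars commute with $G$, so $C$ permutes the $G$-orbits. By \eqref{invariant-dimension} and
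Lemma~\ref{trace-lemma},
\begin{equation*}
X(a) = \frac{1}{|G|} \sum_{g \in G} \chi_X(g;a)
= \frac{1}{|G|} \, |\{ (g,x) \in G \times X \,:\, gx = ax \}|.
\end{equation*}
Let $O \subseteq X$ be a $G$-orbit. If $aO \neq O$, no point of $O$ occurs in such a pair.
If $aO = O$, then for each $x \in O$ the solutions $g$ form a coset of the stabilizer of $x$, so $O$
contributes $|G|$ pairs in all. Thus $X(a)$ is the number of orbits fixed by $c^r$.
\end{proof}

\section{The Rank One and Springer Loci}
\label{Loci}

The proof of Theorem~\ref{main-theorem} is complete. In this section we use regular orbits to relate
its statement to the literature.

\subsection{The rank one locus and the choice of generator}
In \cite{OR}, sieving is phrased by matching a generator of a cyclic group of order $m$ with
$\exp(2 \pi i/m)$. In that language, the generator of $C'$ cannot always be chosen at will.

\begin{example}
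Let $n = 1$ and $k = 3$, and take both $W$ and $X$ to be $\{1, \omega, \omega^2\}$. Then
$R(X) = R_W = \CC[x_1]/\langle x_1^3 \rangle$ and $X(q,t) = 1 + qt^2 + q^2t$, so that
$X(\omega, \omega) = 3$. This is the number of fixed points of $(c,c')$ for the generator
$c' = \omega^{-1}$ of $W$. For the generator $c' = \omega$ there are no fixed points, in agreement
with the value $X(\omega, \omega^{-1}) = 0$ prescribed by \eqref{embedding}.
\end{example}

The next result shows that Theorem~\ref{main-theorem} (1) yields sieving in the language of
\cite{OR} for every $C'$, and that it does so for every generator for which the assertion is true.

\begin{proposition}
\label{generator}
Let $c' \in W$ be regular of order $m$ and put $\xi := \exp(2 \pi i/m)$. Call a generator $c_0$ of
$C' = \langle c' \rangle$ {\em admissible} if $|X^{(c^r, c_0^s)}| = X(\omega^r, \xi^s)$ for all
$k, X, r, s$ as in Theorem~\ref{main-theorem}.
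\begin{enumerate}
\item The group $C'$ has an admissible generator.
\item A generator is admissible if and only if it has a regular eigenvector with eigenvalue
$\xi^{-1}$.
\item If $W = \symm_n$, every generator of $C'$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
The `if' direction of (2) is Theorem~\ref{main-theorem} (1). Let $c'v = \zeta v$ with $v$ regular.
Since $\zeta$ is a primitive $m^{th}$ root of unity, some generator $c_0$ of $C'$ satisfies
$c_0 v = \xi^{-1} v$. This proves (1).

Now let $c_1$ be any admissible generator, and take $k = m$ and $X = W \cdot v$. This locus is stable
under $C$ because $\xi v = c_0^{-1} v$. The pairs $(c,c_0)$ and $(c,c_1)$ both have $X(\xi,\xi)$
fixed points, and the first fixes $v$. So the second fixes some $x \in W \cdot v$, which is a regular
vector with $c_1 x = \xi^{-1} x$. This finishes (2).

In $\symm_n$, any generator of $C'$ has the same cycle type as $c_0$. It therefore equals
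$g c_0 g^{-1}$ for some $g \in \symm_n$, and it has the regular eigenvector $gv$ with eigenvalue
$\xi^{-1}$. This gives (3).
\end{proof}

\subsection{The Springer locus}
The two classical theorems which we avoided follow from Section~\ref{Main}.
Let $c'v = \zeta v$ with $v$ regular, and let $c'$ act on $(R_W)_d$ as the scalar $\zeta^d$.
Together with the usual action of $W$, this makes $R_W$ a $W \times C'$-module.
By Proposition~\ref{regular-orbit} and Lemma~\ref{trace-lemma}, the trace of $(w, (c')^s)$ on $R_W$ is
\begin{equation}
\chi_{W \cdot v}(w; \zeta^s) = |\{ g \in W \,:\, wgv = \zeta^s gv \}|
= |\{ g \in W \,:\, wg(c')^{-s} = g \}|.
\end{equation}
Hence $R_W \cong \CC[W]$ as $W \times C'$-modules, which is Springer's theorem \cite{Springer}.
Forgetting $C'$ leaves Chevalley's theorem \cite{Chevalley} that $R_W$ is the regular representation.

\begin{remark}
Any proof of Theorem~\ref{main-theorem} must establish or quote something as strong as
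Proposition~\ref{regular-orbit}. Indeed, take $k = 1$ and $X = W \cdot v$. Lemma~\ref{trace-lemma}
shows that $R(X)$ has the regular character, so $m_U(1) = \dim U$ and $X(1,1) = \dim R_W$.
The case $r = s = 0$ of the theorem therefore says that $\dim R_W = |W| = \dim R(W \cdot v)$.
Given the easy containment $I_W \subseteq \TT(W \cdot v)$, this is Proposition~\ref{regular-orbit}.
\end{remark}

\section{Conclusion}
\label{Conclusion}

We have derived the sieving theorem of Oh and Rhoades from two facts: a trace may be computed along a
filtration, and divided differences preserve the vanishing ideal of a regular orbit.
The second fact was needed only for part (1), so the proof of part (2) applies to any finite subgroup
$G \subseteq \GL_n(\CC)$ which preserves $X$.

Springer's theorem has been extended to groups with polynomial invariants over arbitrary fields by
Reiner, Stanton, and Webb \cite{RSWebb}, and further by Broer, Reiner, Smith, and Webb \cite{BRSW}.
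The last step in the proof of Proposition~\ref{regular-orbit} divides by $|W|$, so our argument does
not reach the modular case. We do not know whether that case admits a comparably direct proof.

\end{document}
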